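\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PSD}{\mathcal{S}_+}
\newcommand{\COP}{\mathrm{COP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Lifts to products of cones of smaller dimension]
{On lifts of cones of non-negative forms to products of convex cones of smaller dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geq 3$ the cone of positive semidefinite $n\times n$ matrices is not a linear image of a section of any finite product of closed convex cones of dimension less than $n(n+1)/2$. No regularity is assumed of the factors. The bound is optimal, and the previously known lower bound was $n$. We obtain the optimal bound also for the cones of copositive matrices, of sums of squares and of non-negative forms. For non-negative forms of degree at least four in at least six variables, it holds even if semidefinite factors of every size are allowed as well.
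\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

If a convex cone $C$ is a linear image of a linear section of a product $K_1\times\cdots\times K_J$, then optimization problems over $C$ can be rewritten as problems over the cones $K_j$. Much of conic modelling consists in finding such descriptions, called lifts, with small factors \cite{BN,GPT}. Fawzi \cite{Fawzi} showed that the cone of positive semidefinite $3\times3$ matrices has no lift to a product of second-order cones. His argument was extended by Averkov \cite{Averkov} to semidefinite factors of bounded size, and by Saunderson \cite{Saunderson} to arbitrary factors without long chains of faces, in particular to factors of small dimension.

Another line of work allows semidefinite factors of any size, but no other factors. Scheiderer \cite{Scheiderer} proved that the cone of non-negative forms has no such lift unless it coincides with the cone of sums of squares. Bodirsky, Kummer and Thom \cite{BKT} proved the corresponding statement for copositive matrices of order at least five.

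These results leave open whether the cones in question can be built from \emph{any} convex cones of smaller dimension. This is a convex analogue of asking whether a function is a superposition of functions of fewer variables. For continuous functions the answer is always yes, by the theorem of Kolmogorov and Arnold \cite{Kolmogorov}, at the price of very irregular pieces. We show that for the cones above the answer is no, however irregular the factors are.

\subsection{Bounding the dimension of the factors}

By a \emph{cone} we mean a closed convex cone in a finite-dimensional real vector space. Its dimension is the dimension of its span, and $C^*$ is the dual of $C$.

\begin{definition}
A cone $C$ has a \emph{$K$-lift} if $C=\pi(K\cap L)$ for a linear subspace $L$ and a linear map $\pi$. We let $\rho(C)$ be the least $m$ such that $C$ has a $K_1\times\cdots\times K_J$-lift for some $J$ and some cones $K_j$ of dimension at most $m$.
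\end{definition}

Clearly $\rho(C)\leq\dim C$, and the difference can be large.

\begin{example}
The cone $x_0\geq(x_1^2+\cdots+x_n^2)^{1/2}$ has $\rho\leq3$ for all $n$, since the norm can be accumulated one coordinate at a time.
\end{example}

\begin{notation}
Let $F_{n,2d}$ be the space of real forms of degree $2d$ in $n$ variables, and put
\[
N(n,2d)=\dim F_{n,2d}=\binom{n+2d-1}{2d}.
\]
For $X\subset\R^n$, let $P_{n,2d}(X)\subset F_{n,2d}$ be the cone of forms which are non-negative on $X$, and let $P_{n,2d}=P_{n,2d}(\R^n)$. The cone of sums of squares is $\Sigma_{n,2d}$. The positive semidefinite cone is $\PSD^n=P_{n,2}$, and the copositive cone is $\COP_n=P_{n,2}(\R_{>0}^n)$.
\end{notation}

The best lower bound on $\rho$ known to us for these cones comes from \cite[Theorem 1.4 and Proposition 2.1]{Saunderson}.

\begin{theorem}[\cite{Saunderson}]\label{thm:old}
If $X\subset \R^n$ is open and non-empty, and $C$ is a cone with $\Sigma_{n,2d}\subset C\subset P_{n,2d}(X)$, then $\rho(C^*)\geq\binom{n+d-1}{d}$. In particular, $\rho(\PSD^n)\geq n$.
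\end{theorem}

Our main result gives the exact value.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $d\geq1$, and let $X\subset\R^n$ be open and non-empty. Let $C\subset P_{n,2d}(X)$ be a cone containing the $2d$-th power of every linear form. Then
\[
\rho(C)=\rho(C^*)=\dim C=N(n,2d).
\]
In particular, $\rho(\PSD^n)=\rho(\COP_n)=n(n+1)/2$ and $\rho(\Sigma_{n,2d})=\rho(P_{n,2d})=N(n,2d)$.
\end{theorem}

For instance, Theorem \ref{thm:old} does not exclude a lift of $\PSD^3$ with three-dimensional factors, whereas Theorem \ref{thm:main} shows that some factor has dimension at least six.

\subsection{Lifts with an unrestricted semidefinite factor}

For non-negative forms the bound survives if we do not count semidefinite factors at all.

\begin{theorem}\label{thm:psd}
Suppose that $n\geq5$ and $2d\geq6$, or that $n\geq6$ and $2d=4$. If $P_{n,2d}$ or its dual has an $\PSD^r\times K_1\times\cdots\times K_J$-lift, then $\dim K_j\geq N(n,2d)$ for some $j$.
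\end{theorem}

If the factors are semi-algebraic, we can treat all the cases in which $P_{n,2d}\neq\Sigma_{n,2d}$, and the copositive cones as well.

\begin{theorem}\label{thm:sa}
Let $C=P_{n,2d}$ with $P_{n,2d}\neq\Sigma_{n,2d}$, or let $C=\COP_n$ with $n\geq5$. If $C$ or $C^*$ has an $\PSD^r\times K_1\times\cdots\times K_J$-lift with all $K_j$ semi-algebraic, then $\dim K_j\geq\dim C$ for some $j$.
\end{theorem}

Thus, for $n\geq5$, copositivity of order $n$ cannot be expressed by semidefinite constraints together with copositivity constraints of smaller order. The case $J=0$ of Theorem \ref{thm:sa} consists of the results of \cite{Scheiderer} and \cite{BKT} quoted above.

\begin{remark}
Outside the range of Theorem \ref{thm:psd}, we do not know whether the semi-algebraicity assumption in Theorem \ref{thm:sa} can be dropped.
\end{remark}

\subsection{Linear relations along lines}

A lift of $C$ writes each $f\in C$ as a sum of non-negative functions taken from fixed vector spaces $V_j$ with $\dim V_j\leq\dim K_j$. If these functions are analytic, we can magnify them around a point, as in \cite{Scheiderer}. In the limit $V_j$ becomes a space of polynomials of the same dimension. For arbitrary cones the functions are only Borel, and they have no Taylor expansions.

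We get around this by using forms $f$ which vanish to order $2d$ along a whole line. The summands of $f$ then vanish along the line too, and the next theorem shows that for a generic line this can only happen for an algebraic reason.

\begin{notation}
For $k\geq1$ we write points of $\R^{1+k}$ as $z=(t,v)$ with $t\in\R$ and $v\in\R^k$. A \emph{line} is a pair $y=(a,b)\in\R^k\times\R^k$, identified with the set $\Lambda_y=\{(t,a+bt)\mid t\in\R\}$. A property holds for a \emph{generic} element of an open set if it holds outside a meager subset.
\end{notation}

\begin{theorem}\label{thm:lines}
Let $k,e\geq1$, let $G$ be a dense $G_\delta$ subset of an open ball $\Omega\subset\R^{1+k}$, and let $h:G\to\R^e$ be continuous. Suppose that for every non-zero $P\in\R[z]^e$ the zero set of $\ip{P}{h}$ is meager. Then a generic line $y$ meeting $\Omega$ has the following property: there is no non-zero $p\in\R[t]^e$ such that $\ip{p(t)}{h(t,v)}=0$ for all $(t,v)\in\Lambda_y\cap G$.
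\end{theorem}

\begin{example}
The statement is not a purely algebraic one. Let $\partial$ be a non-zero derivation of the field $\R$, and let $h(t,v)=(1,\partial t,\partial v)$. This function satisfies no non-zero relation $\ip{P}{h}=0$ on any disc. Yet on each line it satisfies $\partial v=(\partial a+t\,\partial b)+b\,\partial t$.
\end{example}

We prove Theorem \ref{thm:lines} in Section \ref{sec:lines}. In Section \ref{sec:main} we deduce Theorems \ref{thm:main} and \ref{thm:psd} from it, and then prove Theorem \ref{thm:sa}.

\section{Proof of Theorem \ref{thm:lines}}\label{sec:lines}

\subsection{Outline of the proof}

Suppose that a non-meager set of lines carries a relation. We record this as a subspace $S(z)$ attached to points and a subspace $T(y)$ attached to lines, which are orthogonal when $z\in\Lambda_y$. After enlarging them as far as possible, each family determines the other (Lemma \ref{lem:regular}). This forces $S$ to be continuous (Lemma \ref{lem:continuous}), by an argument standard in the theory of functional equations \cite{Jarai}. Integration along lines gains half a derivative, and by iterating we make $S$ as smooth as we wish (Lemma \ref{lem:smooth}). Finally, the derivatives of $S$ along the lines through one point are polynomial in the direction, an observation which is also used in the study of planarizations \cite{Timorin}. This produces a polynomial relation on an open set.

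\subsection{Preliminaries}

We use the following facts on Baire category \cite[Section 8]{Kechris}. A non-meager Borel set is comeager in some ball. A Borel function is continuous on some dense $G_\delta$ set. Preimages of meager sets under open continuous maps are meager. A generic slice of a comeager subset of a product is comeager (the Kuratowski--Ulam theorem).

\begin{remark}\label{rem:kappa}
Let $M_0$ be a symmetric matrix. There is a smooth map $\kappa$ on symmetric matrices such that $\kappa(M)$ is the orthogonal projection onto $\ker M$ whenever $M$ is close to $M_0$ and $\dim\ker M\geq\dim\ker M_0$. Indeed, the two dimensions are then equal, and near $M_0$ we can take the spectral projection for the eigenvalues close to $0$.
\end{remark}

We write $H^s$ for the $L^2$-Sobolev spaces. If $s>0$, $\kappa$ is smooth with $\kappa(0)=0$, and $u\in H^s$ is bounded and vector-valued, then
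\begin{equation}\label{eq:moser}
\|\kappa(u)\|_{H^s}\leq c\,\|u\|_{H^s},
\end{equation}
where $c$ depends on $u$ only through a bound on $\sup|u|$ (see \cite[Chapter 13]{Taylor}). For continuous compactly supported functions $F$ of points and $E$ of lines, put
\[
RF(a,b)=\int F(t,a+bt)\,dt,\qquad R^*E(t,v)=\int E(v-bt,b)\,db .
\]
Both functions are continuous and bounded. The following lemma is classical.

\begin{lemma}\label{lem:xray}
Let $s\geq0$.
\begin{enumerate}
\item If $F\in H^s$, then $\int_B\|RF(\cdot,b)\|^2_{H^{s+1/2}}\,db<\infty$ for every ball $B\subset\R^k$.
\item If $\int\|E(\cdot,b)\|_{H^s}^2\,db<\infty$, then $R^*E$ is locally in $H^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier transform of $RF(\cdot,b)$ at $\xi$ is $\widehat F(-b\cdot\xi,\xi)$. It is bounded, and integrating first in the direction of $\xi$ gives
\[
\int_B|\widehat F(-b\cdot\xi,\xi)|^2\,db\leq\frac{c}{|\xi|}\int_\R|\widehat F(\eta,\xi)|^2\,d\eta .
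\]
Use boundedness for $|\xi|\leq1$ and this inequality for $|\xi|\geq1$ to get (1). For (2), let $\chi(t)$ be smooth with compact support. The $H^s$-norm of $(t,v)\mapsto\chi(t)E(v-bt,b)$ is at most $c\|E(\cdot,b)\|_{H^s}$, uniformly for bounded $b$. Now integrate over $b$.
\end{proof}

\subsection{Orthogonal pairs}

For the rest of this section we assume that the conclusion of Theorem \ref{thm:lines} fails. Then for some $D$ the lines meeting $\Omega$ which carry a relation $p\neq0$ of degree at most $D$ form a non-meager set. Put $\mu=e(D+1)$ and
\[
A(t,v)=\bigl(t^jh_i(t,v)\bigr)_{1\leq i\leq e,\ 0\leq j\leq D}\in\R^\mu .
\]
On each of those lines, the values of $A$ lie in a proper subspace of $\R^\mu$. By the hypothesis on $h$, we have $A(z)\neq0$ for generic $z$.

A \emph{flag} is a pair $(z,y)$ with $z\in\Lambda_y$. The space of flags has coordinates $(t,y)$, and also coordinates $(z,b)$. Its projections to points and to lines are open.

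\begin{definition}
Let $\OO$ be a non-empty open set of flags whose points lie in $\Omega$. An \emph{orthogonal pair} on $\OO$ consists of two continuous maps $S$ and $T$, each with values in a fixed Grassmannian of $\R^\mu$, defined on dense $G_\delta$ subsets of the set of points and of the set of lines of $\OO$ respectively. A flag $(z,y)\in\OO$ is \emph{admissible} if $S(z)$ and $T(y)$ are both defined. We require that
\begin{enumerate}
\item[(i)] the domain of $S$ lies in $G$, and $A(z)\in S(z)$;
\item[(ii)] $\dim T\geq1$;
\item[(iii)] $S(z)\perp T(y)$ for every admissible flag $(z,y)$.
\end{enumerate}
We write $\sigma(z)$ and $\tau(y)$ for the orthogonal projections onto $S(z)$ and $T(y)$.
\end{definition}

\begin{definition}\label{def:regular}
An admissible flag $(z,y)$ is \emph{regular} if
\begin{enumerate}
\item[(a)] admissible flags are dense among the flags of $\OO$ with line $y$, and among those with point $z$;
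\item[(b)] $T(y)^\perp$ is spanned by the spaces $S(z')$, where $(z',y)$ runs over the admissible flags in any given neighborhood of $(z,y)$;
\item[(c)] $S(z)^\perp$ is spanned by the spaces $T(y')$, where $(z,y')$ runs over the admissible flags in any given neighborhood of $(z,y)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
There is an orthogonal pair for which a generic flag of $\OO$ is regular.
\end{lemma}

\begin{proof}
Consider an open box $I\times Y$ of flags in the coordinates $(t,y)$, and a continuous Grassmannian-valued map $S$ defined on a dense $G_\delta$ set of its points. Let $T_I(y)$ be the orthogonal complement of the span of all the spaces $S(t,a+bt)$, $t\in I$, which are defined. We claim that on a dense $G_\delta$ subset of $Y$ the space $T_I$ has locally constant dimension and is continuous.

By the Kuratowski--Ulam theorem there is a dense sequence $t_1,t_2,\ldots$ in $I$ such that all the spaces $S(t_i,a+bt_i)$ are defined for $y$ in a dense $G_\delta$ set. On this set, by continuity of $S$,
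\[
T_I(y)=\ker\sum_i2^{-i}\sigma(t_i,a+bt_i).
\]
The matrix on the right is continuous in $y$. So its rank is locally constant on a relatively open dense subset, and there its kernel is continuous. This proves the claim. Using boxes in the coordinates $(z,b)$, we get the same statement with points and lines interchanged.

Apply the claim first to $S(z)=\R A(z)$. For some box with points in $\Omega$ we have $T_I\neq0$ on a non-meager set. Hence $(S,T_I)$ is an orthogonal pair on a smaller box.

Now choose an orthogonal pair, on any $\OO$, with $\dim S+\dim T$ maximal. For a box $I\times Y\subset\OO$ we have $T\subset T_I$. If the inclusion were strict on a non-meager set, then $(S,T_I)$ would be a larger pair on a smaller box. So $T_I=T$ generically. Applying this to a countable basis of boxes gives (b) for generic flags. Property (c) follows in the same way, since enlarging $S$ preserves (i). Property (a) is generic by the Kuratowski--Ulam theorem.
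\end{proof}

\subsection{Continuity and smoothness}

Fix a pair as in Lemma \ref{lem:regular}. By the Kuratowski--Ulam theorem we can fix a regular flag $(z_0,y_0)$ such that a generic flag of $\OO$ with point $z_0$ is regular.

\begin{lemma}\label{lem:continuous}
The map $\sigma$ extends continuously to a neighborhood of $z_0$.
\end{lemma}

\begin{proof}
By (c) and continuity of $T$, there are finitely many regular flags $(z_0,y_i)$, with slopes $b_i$, such that the spaces $T(y_i)$ span $S(z_0)^\perp$. By (a) and (b), for each $i$ there are finitely many $\theta_{ij}\neq0$ such that the flags $(z_0+\theta_{ij}(1,b_i),y_i)$ are admissible and the spaces $S$ at their points span $T(y_i)^\perp$.

We let this configuration vary. Let $z$ range over a small open neighborhood $U$ of $z_0$, and let $\omega=(b_i',\theta_{ij}')$ range over a small open neighborhood $\Theta$ of $(b_i,\theta_{ij})$. Let $y_i'$ be the line through $z$ with slope $b_i'$, and put $w_{ij}=\theta_{ij}'(1,b_i')$. Suppose that all the flags $(z,y_i')$ and $(z+w_{ij},y_i')$ are admissible. Then the kernel of $\sum_j\sigma(z+w_{ij})$ contains $T(y_i')$, and the kernel of $\sum_i\tau(y_i')$ contains $S(z)$. These matrices are close to those of the original configuration, for which the inclusions are equalities. Applying Remark \ref{rem:kappa} twice, we find a continuous function $\Psi$, independent of $z$ and $\omega$, such that
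\begin{equation}\label{eq:functional}
\sigma(z)=\Psi\bigl((\sigma(z+w_{ij}))_{i,j}\bigr).
\end{equation}

Let $U'\subset U$ be the comeager set of points at which a generic flag of $\OO$ is admissible. Take a sequence $z_m\in U'$ converging to an arbitrary point $z\in U$. Each map $\omega\mapsto w_{ij}$ is open, because $\theta'_{ij}\neq0$. Hence for generic $\omega\in\Theta$ equation (\ref{eq:functional}) holds at every $z_m$, and moreover $\sigma$ is defined at all the points $z+w_{ij}$. For such an $\omega$ we have $\sigma(z_m+w_{ij})\to\sigma(z+w_{ij})$, and so $\sigma(z_m)$ converges. It follows that $\sigma|_{U'}$ extends continuously to $U$. The extension agrees with $\sigma$ wherever the latter is defined, since $U'$ is dense.
\end{proof}

\begin{lemma}\label{lem:smooth}
The map $\tau$ extends continuously to a neighborhood of $y_0$, and $\sigma(z)\tau(y)=0$ for all flags near $(z_0,y_0)$. For every $m$, the map $\sigma$ is of class $C^m$ in some neighborhood of $z_0$.
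\end{lemma}

\begin{proof}
Let $\chi\geq0$ be a smooth function with small support and $\chi(z_0)>0$. By (iii) and continuity, the kernel of $R(\chi\sigma)(y)$ contains $T(y)$ for all $y$ near $y_0$ in the domain of $T$. By (b) and positive semidefiniteness of $\sigma$, equality holds at $y_0$. Remark \ref{rem:kappa} gives a smooth $\kappa$ such that
\begin{equation}\label{eq:tau}
\tau=\kappa\bigl(R(\chi\sigma)\bigr)\quad\text{near }y_0 .
\end{equation}
This provides the continuous extension of $\tau$. The identity $\sigma\tau=0$ extends from admissible flags by density. In the same way, using (c), for any smooth $\psi\geq0$ with small support and $\psi(y_0)>0$ there is a smooth $\kappa'$ such that
\begin{equation}\label{eq:sigma}
\sigma=\kappa'\bigl(R^*(\psi\tau)\bigr)\quad\text{near }z_0 .
\end{equation}

Suppose that $\sigma$ is in $H^s$ on some neighborhood of $z_0$. This is true for $s=0$. Choose $\chi$ supported in that neighborhood, and then $\psi$ supported where (\ref{eq:tau}) holds. By Lemma \ref{lem:xray}(1), and (\ref{eq:moser}) applied to $\kappa-\kappa(0)$ for each fixed $b$,
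\[
\int\|(\psi\tau)(\cdot,b)\|^2_{H^{s+1/2}}\,db<\infty .
\]
By Lemma \ref{lem:xray}(2), (\ref{eq:sigma}) and (\ref{eq:moser}), the map $\sigma$ is in $H^{s+1/2}$ on a smaller neighborhood of $z_0$. The last assertion follows by induction and the Sobolev embedding theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
We work with flags $(z,b)$ so close to $(z_0,y_0)$ that $\sigma$ is of class $C^{\mu+1}$ and $\sigma\tau=0$. For $0\leq l\leq\mu$ put
\[
\sigma_l(z,b)=(\partial_t+b\cdot\partial_v)^l\sigma(z),\qquad Z_l(z,b)=\bigcap_{i\leq l}\ker\sigma_i(z,b).
\]
The matrices $\sigma_l$ are symmetric and polynomial in $b$. Differentiating $\sigma\tau=0$ along a line shows that $Z_l$ contains the image of $\tau$, and so $Z_l\neq0$.

Pass to a non-empty open set of flags on which all the $Z_l$ have constant dimension. There $Z_l=Z_{l+1}$ for some $l<\mu$. The space $Z_l^\perp$ is spanned by the columns of $\sigma_0,\ldots,\sigma_l$, and it contains their derivatives along the line. Having constant dimension, it is locally constant along each line.

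Fix a flag $(z_1,b_1)$ in this open set, with $z_1=(t_1,v_1)$. The space $Z_l(z_1,b)$ is the kernel of a matrix polynomial in $b$, and it is non-zero for all $b$ near $b_1$. By Cramer's rule there is a non-zero polynomial vector $B(b)=(B_{ij}(b))$ with $B(b)\in Z_l(z_1,b)$ for all $b$. For $b$ near $b_1$ and small $\theta$ we then have $\sigma(z_1+\theta(1,b))B(b)=0$. The points $z_1+\theta(1,b)$ with $\theta\neq0$ fill an open set. At a generic point of this set, (i) gives
\[
\sum_{i=1}^e\Bigl(\sum_{j=0}^DB_{ij}\Bigl(\frac{v-v_1}{t-t_1}\Bigr)t^j\Bigr)h_i(t,v)=0 .
\]
The coefficients of the $h_i$ are rational functions of $z$. They are not all zero, because $t$ and $(v-v_1)/(t-t_1)$ form a system of coordinates. Clearing denominators, we contradict the hypothesis on $h$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:psd} and \ref{thm:sa}}\label{sec:main}

\subsection{Convex-geometric preliminaries}

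We first translate lifts into spaces of functions. Lemma \ref{lem:factor} is the factorization theorem of \cite{GPT}, in a form close to the one used in \cite{Scheiderer}.

\begin{definition}
Let $W,V_1,\ldots,V_J$ be finite-dimensional spaces of functions on a set $\Omega$. They \emph{certify} a function $f$ if on $\Omega$
\begin{equation}\label{eq:cert}
f=\sum_iw_i^2+\sum_{j=1}^Jf_j,\qquad w_i\in W,\quad f_j\in V_j,\quad f_j\geq0 .
\end{equation}
We may always take the number of squares to be $\dim W$.
\end{definition}

\begin{lemma}\label{lem:factor}
Let $C\subset F_{n,2d}$ be a pointed full-dimensional cone whose elements are non-negative on a semi-algebraic set $\Omega\subset\R^n$. Suppose that $C$ or $C^*$ has an $\PSD^r\times K_1\times\cdots\times K_J$-lift. Then there are spaces $W,V_1,\ldots,V_J$ of Borel functions on $\Omega$, with $\dim V_j\leq\dim K_j$, which certify every $f\in C$. If $r=0$, then $W=0$. If the $K_j$ are semi-algebraic, then the functions can be taken semi-algebraic.
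\end{lemma}

\begin{proof}
Let $\pi(K\cap L)$ be the given lift. Replace $K$ by its smallest face containing $K\cap L$, and the ambient space by the span of that face. This replaces each factor by one of its faces, and a face of $\PSD^r$ is isomorphic to some $\PSD^{r'}$ with $r'\leq r$. So we may assume that $L$ meets the interior of $K$. By the Hahn--Banach theorem, every linear form on $L$ which is non-negative on $K\cap L$ now extends to an element of $K^*$. Hence the dual of $\pi(K\cap L)$ is a linear image of $K^*\cap(L\cap\ker\pi)^\perp$. This is a lift of the same kind, so we may assume that $C=\pi(K\cap L)$.

For $z\in\Omega$ consider the set of $\alpha\in K^*$ such that $\ip{\alpha}{\beta}=(\pi\beta)(z)$ for all $\beta\in L$. It is non-empty, closed and convex. Let $\alpha(z)=(\alpha_0(z),\ldots,\alpha_J(z))$ be its element of least norm. The defining conditions are closed in $(z,\alpha)$, so the least norm is lower semicontinuous in $z$. Thus the map $\alpha$ has a Borel graph and is Borel \cite[14.12]{Kechris}. It is semi-algebraic if $K$ is.

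Let $V_j$ be spanned by the coordinates of $\alpha_j$, and $W$ by the entries of $\alpha_0^{1/2}$. If $f=\pi\beta$ with $\beta\in K\cap L$, then
\[
f(z)=\bigl\|\alpha_0(z)^{1/2}\beta_0^{1/2}\bigr\|^2+\sum_{j=1}^J\ip{\alpha_j(z)}{\beta_j},
\]
with the Frobenius norm. This is of the form (\ref{eq:cert}).
\end{proof}

\subsection{The general case}

Let $k=n-2\geq1$. By setting one variable equal to $1$, we identify $F_{n,2d}$ with the polynomials of degree at most $2d$ on $\R^{1+k}$.

\begin{proposition}\label{prop:main}
Let $W,V_1,\ldots,V_J$ be finite-dimensional spaces of Borel functions on an open ball $\Omega\subset\R^{1+k}$. Let $g$ span an extreme ray of $P_{k,2d}$, and suppose that $W=0$ or that $g$ is not a square. If $g(\ell_1,\ldots,\ell_k)$ is certified for all affine functions $\ell_1,\ldots,\ell_k$, then $\dim V_j\geq N(n,2d)$ for some $j$.
\end{proposition}

We prepare for the proof as follows. Put $V=W+\sum_jV_j$. Borel functions on a ball, taken modulo equality outside meager sets, form a vector space over the field $\R(z)$. Shrink $\Omega$ to a ball on which the $\R(z)$-span of $V$ has the least possible dimension $e$, and restrict all functions to this ball. Choose a basis $h=(h_1,\ldots,h_e)$ of the span. After dividing $h$ by a common denominator, we get a linear map $\varphi\mapsto P^\varphi$ from $V$ to $\R[z]^e$ and a dense $G_\delta$ set $G\subset\Omega$ such that $h$ is continuous on $G$ and
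\[
\varphi=\ip{P^\varphi}{h}\quad\text{on }G,\text{ for all }\varphi\in V .
\]
A non-zero relation $\ip{P}{h}=0$ on a non-meager set would hold generically on a smaller ball, contrary to the minimality of $e$. So Theorem \ref{thm:lines} applies to $h$. Call a line \emph{good} if it has the property stated there.

\begin{lemma}\label{lem:order}
Let $(a,b)$ be a good line, let $u=v-a-bt$, and let $\nu\geq1$ be an integer. If $\varphi\in V$ satisfies $|\varphi|\leq c|u|^\nu$ on $\Omega$, then in the coordinates $(t,u)$ every term of $P^\varphi$ has degree at least $\nu$ in $u$.
\end{lemma}

\begin{proof}
Otherwise, let $P_l(t,u)\neq0$ be the part of $P^\varphi$ of lowest degree $l<\nu$ in $u$. Choose $u_0$ such that $p(t)=P_l(t,u_0)$ is not zero. Let $(t,0)$ be any point of $G$ on the line. Since $G$ is dense, it contains points $(t_m,\delta_mu_m)$ with $t_m\to t$, $u_m\to u_0$ and $\delta_m\downarrow0$. By continuity of $h$ on $G$,
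\[
\ip{p(t)}{h(t,0)}=\lim_{m\to\infty}\delta_m^{-l}\varphi(t_m,\delta_mu_m)=0 .
\]
This is impossible on a good line.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
After a translation we may assume that $0\in G$. For $\eps>0$ consider the spaces of polynomials
\[
U_j(\eps)=\bigl\{\ip{P^\varphi(\eps z)}{h(0)}\ \big|\ \varphi\in V_j\bigr\}.
\]
Their degrees are bounded. Their dimension does not depend on $\eps$ and is at most $\dim V_j$. Fix a sequence $\eps_m\downarrow0$ along which each $U_j(\eps)$ converges, in its Grassmannian, to a space $U_j$.

For generic $(a,b)$, the lines $(\eps_ma,b)$ are good for all large $m$. Fix such an $(a,b)$, and a matrix $M\in\mathrm{GL}_k(\R)$. Put $u=v-a-bt$. We claim that
\begin{equation}\label{eq:claim}
g(Mu)\in U_1\cup\cdots\cup U_J .
\end{equation}
Put $u_m=v-\eps_ma-bt$, so that $u_m(\eps_mz)=\eps_mu(z)$, and choose certificates
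\[
g(Mu_m)=\sum_iw_{i,m}^2+\sum_jf_{j,m}.
\]
Every summand is non-negative, and so $|f_{j,m}|\leq c|u_m|^{2d}$ and $|w_{i,m}|\leq c|u_m|^d$ on $\Omega$. In particular these sequences are pointwise bounded, hence bounded in $V$. By Lemma \ref{lem:order},
\[
P^{f_{j,m}}=\sum_{|\gamma|\geq2d}q_{j,m,\gamma}(t)\,u_m^\gamma,
\]
where the polynomial vectors $q_{j,m,\gamma}$ have bounded degrees and coefficients. Pass to a subsequence along which they converge to vectors $q_{j,\gamma}$. Then
\[
\eps_m^{-2d}P^{f_{j,m}}(\eps_mz)\longrightarrow\sum_{|\gamma|=2d}q_{j,\gamma}(0)\,u^\gamma .
\]
Pairing the limit with $h(0)$, we obtain a form $g_j$ of degree $2d$ with $g_j(u)\in U_j$.

For generic $z\in\R^{1+k}$ we have $\eps_mz\in G$ for all large $m$, and then $h(\eps_mz)\to h(0)$. Therefore $\eps_m^{-2d}f_{j,m}(\eps_mz)\to g_j(u(z))$ for generic $z$, which shows that $g_j\geq0$. By the same argument, along a further subsequence, $\eps_m^{-d}w_{i,m}(\eps_mz)\to\omega_i(u(z))$ for generic $z$, where $\omega_i$ is a form of degree $d$. In the limit,
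\[
g\circ M=\sum_i\omega_i^2+\sum_jg_j .
\]
The form $g\circ M$ is extreme, so every summand is a non-negative multiple of it. By hypothesis the squares then vanish. Hence some $g_j$ is a positive multiple of $g\circ M$, and (\ref{eq:claim}) follows.

For each $j$, the triples $(a,b,M)$ with $g(M(v-a-bt))\in U_j$ form an algebraic subset of $\R^{2k+k^2}$. By (\ref{eq:claim}) the union of these sets is dense, so one of them is the whole space. The tuples $M(v-a-bt)$ are dense among all $k$-tuples of affine functions. Thus one space $U_j$ contains all the polynomials $g(\ell_1,\ldots,\ell_k)$. They span a non-zero $\mathrm{GL}_n(\R)$-invariant subspace of the irreducible representation $F_{n,2d}$. So $\dim V_j\geq\dim U_j\geq N(n,2d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cone $C$ is pointed because $X$ is open, and it is full-dimensional because the powers of linear forms span $F_{n,2d}$. By homogeneity, its elements are non-negative on an open ball $\Omega$ in the affine chart. Apply Lemma \ref{lem:factor} with $r=0$, and then Proposition \ref{prop:main} with $g=u_1^{2d}$. This form is extreme, since a form lying between $0$ and $u_1^{2d}$ is divisible by $u_1^{2d}$. We get $\rho(C),\rho(C^*)\geq N(n,2d)$. The reverse inequalities are trivial.
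\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psd}]
Here $k\geq3$ and $2d\geq6$, or $k\geq4$ and $2d=4$. By Hilbert's theorem $P_{k,2d}\neq\Sigma_{k,2d}$ (see \cite[Section 6.3]{BCR}). As $P_{k,2d}$ is generated by its extreme rays, one of them is spanned by a form $g$ which is not a square. Apply Lemma \ref{lem:factor} and Proposition \ref{prop:main}.
\end{proof}

\subsection{The semi-algebraic case}

Here we do not need Theorem \ref{thm:lines}, and we use the following elementary observation instead.

\begin{remark}\label{rem:limit}
Suppose that $\varphi_{i,m}\to\psi_i$ pointwise as $m\to\infty$, for finitely many $i$, and that the $\psi_i$ are linearly independent. Then every pointwise bounded sequence $\sum_ic_{i,m}\varphi_{i,m}$ has a subsequence converging pointwise to a linear combination of the $\psi_i$. Indeed, evaluating at points where the matrix of values of the $\psi_i$ is invertible shows that the $c_{i,m}$ are bounded.
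\end{remark}

By a \emph{signomial} we mean a finite linear combination of monomials with rational exponents, viewed as a function on $\R_{>0}^n$. With indices modulo $5$, the Horn form
\[
H=(x_1+\cdots+x_5)^2-4\sum_{i=1}^5x_ix_{i+1}
\]
is copositive \cite{HN}. For $n\geq5$ put $H_n=H(x_1+x_6+\cdots+x_n,x_2,\ldots,x_5)$. This form is copositive, and all $n(n+1)/2$ quadratic monomials occur in it. The proof in \cite{BKT} rests on the fact that $H$ is not a sum of squares of signomials. We need a stronger property, and we adapt the odd cycle argument given there, which goes back to \cite{HN}.

\begin{lemma}\label{lem:horn}
If a signomial $g$ satisfies $0\leq g\leq H_n$, then $g$ is a constant multiple of $H_n$. Moreover, $H_n$ is not the square of a signomial.
\end{lemma}

\begin{proof}
First let $n=5$. Scaling all the variables shows that $g$ is homogeneous of degree $2$. Letting one variable tend to $0$ shows that no exponent is negative. So $g=\sum_\gamma x^\gamma g_\gamma$, where $\gamma\in[0,1)^5$, $|\gamma|\in\{0,1,2\}$, and $g_\gamma$ is an ordinary form of degree $2-|\gamma|$.

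Put $\ell_i=x_{i+2}-x_{i+3}+x_{i+4}$. Then $H=\ell_i^2$ when $x_i=x_{i+1}=0$. At a positive point with $\ell_i=0$, multiply $x_i$ and $x_{i+1}$ by $\delta\downarrow0$. Then $H=O(\delta)$, and so $g=O(\delta)$. Hence for each $\beta<1$, the part of $g$ of degree $\beta$ in $(x_i,x_{i+1})$ vanishes where $\ell_i=0$. On this hyperplane the five coordinates are pairwise non-proportional linear forms. By Kummer theory, the monomials $x^\gamma$ are linearly independent over its field of rational functions. Therefore
\begin{equation}\label{eq:divides}
\ell_i\ \text{ divides }\ g_\gamma|_{x_i=x_{i+1}=0}\qquad\text{whenever }\gamma_i+\gamma_{i+1}<1 .
\end{equation}

If $|\gamma|=2$, then $\gamma_i+\gamma_{i+1}\leq4/5$ for some $i$, and the constant $g_\gamma$ is zero. If $|\gamma|=1$, then $\gamma_i+\gamma_{i+1}=1$ only when $\gamma$ has support $\{i,i+1\}$. So (\ref{eq:divides}) applies to at least four indices $i$. It follows that the coefficients of the linear form $g_\gamma$ satisfy $c_{l+1}=-c_l$ for all $l$ modulo $5$, and again $g_\gamma=0$.

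Thus $g$ is a quadratic form. On each face $x_i=x_{i+1}=0$ it lies between $0$ and $\ell_i^2$, and so it is a multiple of $\ell_i^2$ there. The five multiples agree, as we see from the coefficients of the $x_l^2$. Every quadratic monomial survives on one of these faces. Hence $g$ is a multiple of $H$.

For $n>5$ substitute $x_l=s_lx_1$ for $l\geq6$. For each fixed $s$, the case $n=5$ gives $g=c(s)H_n$ with $0\leq c(s)\leq1$. The function $c(s)$ is the coefficient of $x_2^2$, so it is a bounded signomial and hence constant.

Finally, $H_n$ is a quadratic form of rank $5$, so it has a simple zero with all coordinates in $\mathbb{C}\setminus\{0\}$. The same then holds for $H_n(x_1^q,\ldots,x_n^q)$ for every $q\geq1$, and this polynomial cannot be the square of a Laurent polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sa}]
Let $C=P_{n,2d}$. Lemma \ref{lem:factor} gives spaces $W,V_j$ of semi-algebraic functions on the chart $\R^{n-1}$. After a translation, we restrict them to a ball around $0$ on which they are analytic. Each space then has a basis whose initial forms at $0$ are linearly independent. Let $U_j$ be the span of these forms for $V_j$. If $\varphi$ has an initial form of degree $l$, then $\eps^{-l}\varphi(\eps z)$ tends to it as $\eps\to0$.

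Given $f\in C$, take a certificate for $f(z/\eps)\in C$ and replace $z$ by $\eps z$. All the summands are now bounded by $f$. By Remark \ref{rem:limit}, letting $\eps\to0$ gives $f=\sum_i\omega_i^2+\sum_jg_j$ with polynomials $\omega_i$ and non-negative $g_j\in U_j$. Being dominated by $f$, the summands have degree at most $2d$. So if $f$ is extreme and not a square, it lies in some $U_j$. Apply this to the $\mathrm{GL}_n(\R)$-orbit of one such form. As in the proof of Proposition \ref{prop:main}, a single $U_j$ contains the orbit, and hence all of $F_{n,2d}$.

Now let $C=\COP_n$, and apply Lemma \ref{lem:factor} with $\Omega=\R_{>0}^n$. Define $\xi_m\in\Omega$ by $\xi_{m,1}=1/m$ and $\xi_{m,i+1}=\exp(-1/\xi_{m,i})$, and write $\xi_mx$ for the coordinatewise product. The sign of a polynomial at $\xi_mx$ for large $m$ does not depend on $x\in\Omega$. These signs define a lexicographic ordering of $\R(x_1,\ldots,x_n)$. Germs of semi-algebraic functions at this ordering lie in its real closure \cite[Chapter 7]{BCR}, which has value group $\Q^n$ and residue field $\R$. Hence a semi-algebraic function $\varphi$ is of one of two types. Either for every $x$ it vanishes at $\xi_mx$ for large $m$, or there are $\gamma\in\Q^n$ and $c\neq0$ such that
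\[
\xi_m^{-\gamma}\varphi(\xi_mx)\longrightarrow c\,x^\gamma\qquad\text{for all }x\in\Omega .
\]
By Gaussian elimination, each of the spaces $W,V_j$ has a basis in which the elements of the second type have distinct exponents $\gamma$.

Take a certificate for $H_n(x/\xi_m)\in C$ and replace $x$ by $\xi_mx$. The basis elements of the first type contribute nothing at a given $x$ for large $m$. By Remark \ref{rem:limit}, in the limit $H_n=\sum_i\omega_i^2+\sum_jg_j$, where the $\omega_i$ and $g_j\geq0$ are signomials and $g_j$ has at most $\dim V_j$ terms. By Lemma \ref{lem:horn} the squares vanish, and some $g_j$ is a positive multiple of $H_n$. For this $j$ we have $\dim K_j\geq\dim V_j\geq n(n+1)/2$.
\end{proof}

\end{document}
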